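\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\dt}{\partial_t}
\newcommand{\dy}{\partial_y}
\newcommand{\dz}{\partial_z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathbb T^2}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Global stability of the equilibrium for the compressible primitive equations with physical vacuum and the full viscous stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

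\begin{document}
\maketitle

\begin{abstract}
We prove that the hydrostatic equilibrium of the three-dimensional viscous compressible primitive equations with a physical vacuum free boundary is globally and exponentially stable, for every adiabatic exponent $\gamma>1$. The viscous stress and the traction-free boundary condition are kept in full. Liu, Titi, and Xin proved exponential stability for $\gamma>4/3$ in a model where both are simplified, and left the original problem open. We only assume that the initial height is close to a constant in $H^s$ for some $s>2$, and that the initial velocity is small in a space with $s-1$ horizontal derivatives and no vertical derivative. No compatibility condition is needed. We also identify the supremum of the possible decay rates. The key observation is that, in the density-weighted vertical average of the momentum equation, the terms with the highest derivatives of the height combine into a single transport term.

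\bigskip
{\par\noindent\bf Keywords:} Compressible primitive equations, Physical vacuum, Free boundary problem, Global well-posedness, Exponential stability
{\par\noindent\bf MSC2020:} 35Q35, 35R35, 76E20, 76N10, 86A10
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hydrostatic flows with physical vacuum}

Consider an isentropic atmosphere filling the layer $\{0<z<Z(x,t)\}$, where $x\in\T=\mathbb R^2/\mathbb Z^2$. Throughout, $\nabla$, $\dv$, and $\Delta$ act on $x$ only. Under the hydrostatic approximation, the density $\rho$, the horizontal velocity $v$, and the vertical velocity $w$ satisfy
\begin{equation*}\tag{FBCPE}\label{FBCPE}
\begin{cases}
\dt\rho+\dv(\rho v)+\dz(\rho w)=0,\\
\dt(\rho v)+\dv(\rho v\otimes v)+\dz(\rho wv)+\nabla P=\dv S(\nabla v)+\kappa\,\partial_{zz}v,\\
\dz P=-g\rho,\qquad P=\rho^\gamma .
\end{cases}
\end{equation*}
Here $\gamma>1$, $S(M)=\mu(M+M^\top)+\lambda(\tr M)\mathbb I_2$, and the constants $g,\mu,\kappa,\mu+\lambda$ are positive. The boundary conditions are
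\begin{equation}\label{bc}
\begin{aligned}
&P=0,\quad w=\dt Z+v\cdot\nabla Z,\quad \kappa\dz v=S(\nabla v)\nabla Z&&\text{on }\{z=Z\},\\
&w=0,\quad \dz v=0&&\text{on }\{z=0\}.
\end{aligned}
\end{equation}
The hydrostatic balance forces
\begin{equation}\label{rho}
\rho=\Bigl(\frac g{\alpha+1}\Bigr)^\alpha(Z-z)^\alpha,\qquad \nabla P=g\rho\nabla Z,\qquad \alpha:=\frac1{\gamma-1}.
\end{equation}
Thus the square of the sound speed vanishes linearly at the free surface. This is the physical vacuum of T.-P. Liu \cite{Liu}.

Without the hydrostatic approximation, the local theory of such boundaries is developed in \cite{CS,JM} for inviscid flows and in \cite{GWW} for viscous flows. See \cite{LXZ} for the stability of viscous gaseous stars under spherical symmetry. The mathematical study of the compressible primitive equations began with \cite{LTW}. In fixed domains, strong solutions are constructed in \cite{LT,HIRZ}, large strong solutions in two dimensions in \cite{HJMZ}, and finite-energy weak solutions in three dimensions in \cite{HM}. For the incompressible primitive equations with a free surface, see \cite{LL}.

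Two works are closest to ours. Liu, Titi, and Xin \cite{LTX} flatten the domain, replace the transformed viscosity and traction condition by their linearizations, and add a term that restores the conservation of momentum. For this model they prove global stability of $(Z,v)=(1,0)$ for $\gamma>1$, and exponential decay for $\gamma>4/3$. They leave the original problem open \cite[Remark 1]{LTX}. Z\"ochling \cite{Zo} treats the original problem with $\gamma=2$, locally in time. His data may be large, but they are $C^\infty$ and compatible to all orders. He uses a Nash--Moser scheme, because the transformed viscosity contains $\nabla^2Z$, while the equation for $Z$ does not smooth.

We show that \eqref{FBCPE}--\eqref{bc} itself is globally well-posed near the equilibrium, without loss of derivatives, and that the equilibrium is exponentially stable for all $\gamma>1$. To our knowledge, no global stability result was available for this problem for any $\gamma$.

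\subsection{The change of coordinates and the full viscous system}

After dividing the viscosities by the constant in \eqref{rho}, we may take $\rho=(Z-z)^\alpha$. As in \cite{LT,LTX}, put
\[
y=1-z/Z(x,t),\qquad (x,y)\in\Omega:=\T\times(0,1),\qquad \ov F:=\int_0^1F\,dy .
\]
The vacuum boundary becomes $\{y=0\}$. By the chain rule, $Z(\dt F^0+\dv F'+\dz F^3)$ is transformed into
\begin{equation}\label{piola}
\dt(ZF^0)+\dv(ZF')+\dy\bigl[(1-y)(F^0\dt Z+F'\cdot\nabla Z)-F^3\bigr].
\end{equation}
Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv M)_i=\partial_jM_{ij}$. We work with the unknowns
\[
h:=Z-1,\qquad u:=Z^{\alpha+1}v,\qquad q:=(h,u),\qquad\text{and set}\quad U:=\ov{y^\alpha u}.
\]
By \eqref{piola}, the continuity equation reads
\[
y^\alpha(\dt Z^{\alpha+1}+\dv u)+\dy\Phi=0,\qquad \Phi=y^\alpha Z^\alpha\bigl[(1-y)(\dt Z+v\cdot\nabla Z)-w\bigr],
\]
with $\Phi|_{y=0,1}=0$. Integrating in $y$ gives the first equation of \eqref{sys}, below, and
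\begin{equation}\label{Phi}
\Phi=\Phi[u]:=y^{\alpha+1}\dv U-\int_0^y\xi^\alpha\dv u\,d\xi .
\end{equation}
Applying \eqref{piola} to the momentum equation as well, we obtain
\begin{equation}\label{sys}
\begin{cases}
\dt Z+Z^{-\alpha}\dv U=0,\\
y^\alpha\dt u+\dv(y^\alpha u\otimes v)+\dy(\Phi v)+gy^\alpha Z^{\alpha+1}\nabla Z=\dv S(M)+\dy\mathcal T,\\
\mathcal T|_{y=0,1}=0,
\end{cases}
\end{equation}
where
\begin{equation}\label{MT}
M:=Z\nabla v+(1-y)\dy v\otimes\nabla Z,\qquad \mathcal T:=Z^{-1}\bigl(\kappa\dy v+(1-y)S(M)\nabla Z\bigr).
\end{equation}
No term has been dropped. The last line of \eqref{sys} consists of the two stress conditions in \eqref{bc}. Conversely, \eqref{Phi} determines $w$. The two conditions on $w$ in \eqref{bc} then hold, since $\Phi|_{y=1}=0$, and $y^{-\alpha}\Phi\to0$ as $y\to0$ by \eqref{Phi-est}, below.

System \eqref{sys} conserves mass and momentum. We assume that
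\begin{equation}\label{normal}
\int_{\T}Z_0^{\alpha+1}\,dx=1,\qquad \int_\Omega y^\alpha u_0\,dx\,dy=0 .
\end{equation}
The first condition is achieved by rescaling $z$, which only changes the constants $g,\mu,\lambda,\kappa$ in \eqref{sys}. The second is achieved by a Galilean transformation.

\begin{remark}[The idea of the proof]
To estimate $u$ with $s$ horizontal derivatives from \eqref{sys}, one needs $Z\in H^s$. The first equation then returns only $Z\in H^{s-1}$. We regain the missing derivative by testing the momentum equation with $y^\alpha\psi(x)$ and solving for $\dv U$. This turns the first equation into a damped transport equation. Every nonlinear term that is too rough is absorbed exactly, provided the transport velocity is chosen to be
\begin{equation}\label{b}
b(q):=\alpha\,\ov{y^{\alpha-1}v}.
\end{equation}
This is not the mass-averaged velocity, whose weight is $y^\alpha$. For $\gamma\ge3$ the weight $y^{\alpha-1}$ is not square integrable, and we also need a parabolic estimate with a singular weight.

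Eliminating a divergence through the momentum equation is the effective viscous flux idea of Hoff \cite{Ho} and Lions \cite{PL}; see \cite{Ha} for its use with strong solutions and \cite{HM} for the primitive equations. The gap of one derivative between $h$ and $u$ is as in \cite{Da}. The corrected height in section \ref{sec:height} is a relative of the modified height of \cite{Zo}, which is built from a three-dimensional elliptic inverse and combined with Alinhac's good unknown. The main new ingredient here is the exact cancellation expressed by \eqref{B} and \eqref{null}.
\end{remark}

Section \ref{sec:pre} fixes the notation and states the theorems. Section \ref{sec:apriori} contains the {\it a priori} estimates. We construct the global solution in section \ref{sec:global}, and show in section \ref{sec:reg} that it is strong for positive times. Section \ref{sec:opt} concerns the optimality of the rate. Section \ref{sec:model} removes the restriction $\gamma>4/3$ for the model of \cite{LTX}.

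\section{Preliminaries and main theorems}\label{sec:pre}

\subsection{Notations and basic inequalities}

We fix parameters
\begin{equation}\label{param}
s>2,\qquad r:=s-1,\qquad \beta\in[0,1)\ \text{ with }\ \beta>1-2\alpha .
\end{equation}
One may take $\beta=0$ when $\gamma<3$. Put
\[
\nu:=2\mu+\lambda,\qquad \delta:=\frac{g}{(2\alpha+1)\nu}.
\]
Let $\Lambda=(1-\Delta)^{1/2}$, let $\langle f\rangle$ be the mean of $f$ over $\T$, and let $\Delta^{-1}$ vanish on constants. Let $P_n$ be the projection onto horizontal frequencies $|k|\le n$. For functions on $\T$ and on $\Omega$, respectively, write
\[
|f|_\sigma:=\|\Lambda^\sigma f\|_{L^2(\T)},\qquad \|F\|_{p,\sigma}^2:=\int_0^1y^p\,|F(\cdot,y)|_\sigma^2\,dy .
\]
The constants in $\lesssim$ may depend on the fixed parameters, but not on the solution or the length of the time interval.

We use the standard product estimates on $\T$:
\begin{equation}\label{prod}
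|f_1f_2|_\sigma\lesssim|f_1|_m|f_2|_\sigma\quad(m>1,\ 0\le\sigma\le m),\qquad |f_1f_2|_0\lesssim|f_1|_{r-1}|f_2|_1 .
\end{equation}
If $\varphi$ is analytic near $0$ and $|h^1|_s,|h^2|_s$ are small, then \eqref{prod} and the power series of $\varphi$ give
\begin{equation}\label{comp}
|\varphi(h^1)-\varphi(h^2)|_\sigma\lesssim\bigl(|\varphi'(0)|+|h^1|_s+|h^2|_s\bigr)|h^1-h^2|_\sigma,\qquad 0\le\sigma\le s .
\end{equation}
If $0\le m\in L^2(\Omega)$, $m\not\equiv0$, and $\int_\Omega mu=0$, then
\begin{equation}\label{poincare}
\|u\|_{L^2(\Omega)}\lesssim\bigl(1+\|m\|_{L^2}/\|m\|_{L^1}\bigr)\|(\nabla u,\dy u)\|_{L^2(\Omega)} .
\end{equation}
Indeed, the mean $c$ of $u$ satisfies $c\int m=\int m(c-u)$, and the usual Poincar\'e inequality bounds $u-c$.

We also need the following classical facts on transport equations; see \cite{KP} and \cite[Chapter 3]{BCD}.

\begin{lemma}\label{lm:transport}
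Let $m\in\{1,s\}$. For smooth $\zeta$ one has $|(b\cdot\nabla\zeta,\zeta)_{H^m}|\lesssim|b|_s|\zeta|_m^2$. If $b\in L^1(0,T;H^s)$, $F\in L^1(0,T;H^m)$, and $\zeta_0\in H^m$, then the problem
\[
\dt\zeta+b\cdot\nabla\zeta+\delta\zeta=F,\qquad\zeta(0)=\zeta_0,
\]
has exactly one solution in $L^\infty(0,T;H^m)$. It belongs to $C([0,T];H^m)$, and
\begin{equation}\label{transport}
|\zeta(t)|_m\le e^{-\delta t}|\zeta_0|_m+\int_0^te^{-\delta(t-t')}\bigl(|F|_m+C|b|_s|\zeta|_m\bigr)\,dt' .
\end{equation}
\end{lemma}

\subsection{Energy and dissipation functionals}

For $q=(h,u)$ and $\sigma\ge0$, define the energy, the dissipation, and the norm of the data at level $\sigma$ by
\begin{align*}
\E_\sigma(q)&:=|h|_{\sigma+1}+\|u\|_{\alpha,\sigma},\\
\D_\sigma(q)&:=|h|_{\sigma+1}+\|u\|_{-\beta,\sigma+1}+\|\dy u\|_{-\beta,\sigma},\\
\I_\sigma(q)&:=|h|_{\sigma+1}+\|u\|_{\alpha-\beta,\sigma}.
\end{align*}
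Given a rate $\omega\ge0$ and $T\in(0,\infty]$, set
\[
[\varphi]_p:=\|e^{\omega t}\varphi\|_{L^p(0,T)},\qquad \|q\|_{X^\sigma}:=[\E_\sigma(q)]_\infty+[\D_\sigma(q)]_2 .
\]
We write $\E_\sigma(u)$, $\D_\sigma(u)$, $\|u\|_{X^\sigma}$ when $q=(0,u)$. If $|h|_s$ is small and $\sigma\le r$, then replacing $u$ by $v$ gives equivalent quantities, by \eqref{prod} and \eqref{comp}.

\begin{lemma}
For $\sigma\ge0$ and $0<y<1$,
\begin{gather}
|\ov{y^{\alpha-1}F}|_\sigma\lesssim\|F\|_{-\beta,\sigma},\label{avg}\\
|u(y)|_\sigma\lesssim\|u\|_{0,\sigma}+\|\dy u\|_{0,\sigma},\qquad y^{\alpha/2}|u(y)|_\sigma^2\lesssim\E_\sigma(u)\D_\sigma(u),\label{sup}\\
|\Phi[u](y)|_\sigma\lesssim\min\bigl\{y^{\alpha+1/2}\|u\|_{0,\sigma+1},\ \|u\|_{\alpha,\sigma+1}\bigr\}.\label{Phi-est}
\end{gather}
\end{lemma}

\begin{proof}
Estimates \eqref{avg} and \eqref{Phi-est} follow from the Cauchy--Schwarz inequality, using $2\alpha-2+\beta>-1$ for the former. The first part of \eqref{sup} is the Sobolev embedding in $y$. For the second, start from
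\[
|u(y)|_\sigma^2\le2\int_{1/2}^1|u(\xi)|_\sigma^2\,d\xi+2\int_{\min\{y,1/2\}}^1|u(\xi)|_\sigma|\dy u(\xi)|_\sigma\,d\xi .
\]
Multiply by $y^{\alpha/2}$ and use that $y\le2\xi$ in both integrals.
\end{proof}

An equation $y^\alpha\dt u=F+\dv G+\dy K$ will always include the condition that the total vertical flux $K$ vanishes at $y=0,1$. It is understood as
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega y^\alpha u\cdot\phi=\int_\Omega\bigl(F\cdot\phi-G:\nabla\phi-K\cdot\dy\phi\bigr)\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
A \emph{solution} of \eqref{sys} on $[0,T]$ is a pair $q$ which has $Z>0$, is continuous in time for the norm $\E_r$, has $\D_r(q)\in L^2(0,T)$, and satisfies \eqref{sys} in this sense. By \eqref{sup} and \eqref{Phi-est}, all the fluxes are then square integrable.

The linearization of \eqref{sys} at the equilibrium is
\begin{equation}\label{lin0}
\dt h+\dv U=0,\qquad y^\alpha(\dt u+g\nabla h)=\dv S(\nabla u)+\dy(\kappa\dy u).
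\end{equation}
Its natural spaces are
\[
\HH:=\Bigl\{q:\ \|q\|_\HH^2:=g|h|_0^2+\|u\|_{\alpha,0}^2<\infty,\ \int_\Omega y^\alpha u=0\Bigr\},\qquad \V:=\HH\cap\bigl(L^2(\T)\times H^1(\Omega)\bigr).
\]
The \emph{linear decay rate} $\omega_*$ is the supremum of those $\omega$ for which there is a constant $C$ with
\begin{equation}\label{omega*}
\|q(t)\|_\HH\le Ce^{-\omega t}\|q_0\|_\HH
\end{equation}
for all solutions of \eqref{lin0} with $q_0\in\HH$ and $\langle h_0\rangle=0$. It does not depend on $s$ or $\beta$.

\subsection{Main theorems}

\begin{theorem}[Global and Asymptotic Stability]\label{thm:main}
Let $\gamma>1$, and let $s,\beta$ satisfy \eqref{param}. Then $0<\omega_*\le\delta$. For each $\omega\in(0,\omega_*)$ there are $\varepsilon,C>0$ with the following property. Suppose that $(Z_0,v_0)$ satisfies \eqref{normal} and
\[
\I:=|Z_0-1|_s+\|v_0\|_{\alpha-\beta,s-1}\le\varepsilon .
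\]
{\par\noindent\bf I.} System \eqref{sys} has a global solution with these data, and it is the only solution on any interval $[0,T]$. It satisfies
\begin{gather}
|Z(t)-1|_s+\|v(t)\|_{\alpha,s-1}\le Ce^{-\omega t}\I\qquad(t\ge0),\label{decay}\\
\int_0^\infty e^{2\omega t}\bigl(|Z-1|_s^2+\|v\|_{-\beta,s}^2+\|\dy v\|_{-\beta,s-1}^2\bigr)\,dt\le C\I^2.\nonumber
\end{gather}
Any two such solutions satisfy $\|q^1-q^2\|_{X^0}\le C\I_0(q_0^1-q_0^2)$ with $T=\infty$.
{\par\noindent\bf II.} The solution is strong for $t>0$. The equations hold almost everywhere, and for almost every $t>0$ the boundary conditions hold in the sense of traces and
\begin{equation}\label{H2}
\|v(t)\|_{H^2(\Omega)}+\|\dt u(t)\|_{\alpha,0}+|\dt Z(t)|_1\le C(1+t^{-1})e^{-\omega t}\I .
\end{equation}
In particular, $|Z-1|+|\nabla Z|+|v|\le Ce^{-\omega t}\I$ on $\ov\Omega$ for all $t\ge1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
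The bounds on $\omega_*$ are in Propositions \ref{prop:energy} and \ref{prop:height}. Part I is Proposition \ref{prop:global}, and part II is Proposition \ref{prop:reg}.
\end{proof}

\begin{theorem}[Optimality of the Rate]\label{thm:opt}
If $\omega>\omega_*$, there are no $\varepsilon,C>0$ such that \eqref{decay} holds for all data with \eqref{normal} and $\I\le\varepsilon$.
\end{theorem}

This is proved in section \ref{sec:opt}.

\begin{remark}
The initial velocity may be discontinuous in $y$. If $s\le5/2$, every $v_0\in H^2(\Omega)$ has finite norm, because $H^2(\Omega)\subset L^\infty(0,1;H^{3/2}(\T))$. We do not reach the endpoint $Z_0\in H^2$, which \cite{LTX} allows for the simplified model. There the coefficients in \eqref{MT} may be unbounded. To make the change of coordinates regular, \cite{LTX} assumes $Z_0\in H^3$ and obtains an $H^3$ bound that depends on time. In \eqref{decay} this norm decays when $s=3$. We make no claim about large data or about $\omega=\omega_*$.
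\end{remark}

\begin{remark}
Given any bound on $\I$, smallness of the basic energy $e_0:=|Z_0-1|_0+\|v_0\|_{\alpha,0}$ is enough for global existence and decay. Indeed, for $\vartheta<1$ close to $1$, the pair $(s',\beta')=(1+\vartheta r,\vartheta\beta)$ satisfies \eqref{param}. By H\"older's inequality, the corresponding norm of the data is at most $e_0^{1-s'/s}\I^{s'/s}+e_0^{1-\vartheta}\I^\vartheta$. Theorem \ref{thm:main} then applies with $(s',\beta')$.
\end{remark}

\section{{\it A priori} estimates}\label{sec:apriori}

\subsection{The perturbation system}

Put $a:=Z^{-\alpha}-1$ and $\pi_p(h):=\frac{(1+h)^p-1}p-h$. Substituting $v=Z^{-\alpha-1}u$ in \eqref{MT} gives
\[
M=\nabla u+E,\qquad E:=a\nabla u+\bigl[(1-y)\dy v-(\alpha+1)v\bigr]\otimes\nabla h .
\]
An integration by parts shows that $\ov{y^\alpha(1-y)\dy v}=(\alpha+1)\ov{y^\alpha v}-\alpha\ov{y^{\alpha-1}v}$. Hence, with $b=b(q)$ from \eqref{b},
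\begin{equation}\label{B}
B:=\ov{y^\alpha E}=a\nabla U-b\otimes\nabla h .
\end{equation}
The first equation of \eqref{sys} therefore reads $\dt h+b\cdot\nabla h+\dv U=-\tr B$. Also, \eqref{normal} and the conservation of mass give $\langle h+\pi_{\alpha+1}(h)\rangle=0$. So a solution of \eqref{sys} satisfies
\begin{equation}\label{L}
\begin{cases}
\dt h+b\cdot\nabla h+\delta\langle h\rangle+\dv U=f,\\
y^\alpha(\dt u+g\nabla h)=\dv\bigl(S(\nabla u)+G\bigr)+\dy(\kappa\dy u+K),
\end{cases}
\end{equation}
with $b=b(q)$ and with $(f,G,K)=\F(q)$ given by
\begin{equation}\label{sources}
\begin{aligned}
f&=-\tr B-\delta\langle\pi_{\alpha+1}(h)\rangle,\\
G&=S(E)-y^\alpha u\otimes v-gy^\alpha\pi_{\alpha+2}(h)\mathbb I_2,\\
K&=\kappa(Z^{-\alpha-2}-1)\dy u+(1-y)Z^{-1}S(\nabla u+E)\nabla h-\Phi[u]v .
\end{aligned}
\end{equation}
The term $\delta\langle h\rangle$ is inserted to control the mean of $h$ during the iteration.

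Until section \ref{sec:nonlinear}, we regard \eqref{L} as a linear system with given $b$ and $\F=(f,G,K)$. The sources are measured by
\begin{equation}\label{Gamma}
\N_\sigma(\F):=|f|_\sigma+\|(G,K)\|_{-\beta,\sigma}+|\Gamma|_{\sigma+1},\qquad \Gamma:=f+\nu^{-1}\Delta^{-1}\dv\dv\ov{y^\alpha G}.
\end{equation}
Only the combination $\Gamma$ is required to have an extra derivative.

\subsection{Basic energy}

\begin{proposition}\label{prop:energy}
One has $\omega_*>0$. Let $b=0$, $0\le\omega<\min\{\omega_*,\delta\}$, and $q_0\in\HH$. Whenever the right-hand side below is finite, \eqref{L} has a unique solution that is continuous in $\HH$ and locally square integrable in $\V$, and
\begin{equation}\label{basic}
\bigl[\|q\|_\HH\bigr]_\infty+\bigl[\|q\|_\V\bigr]_2\lesssim\|q_0\|_\HH+\bigl[|f|_0+\|(G,K)\|_{0,0}\bigr]_2 .
\end{equation}
\end{proposition}

\begin{proof}
The system is the evolution equation for the operator $\mathcal A$ of the bilinear form
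\[
\mathfrak a(q,q')=\int_\Omega\bigl(S(\nabla u):\nabla u'+\kappa\dy u\cdot\dy u'\bigr)+g\delta\langle h\rangle\langle h'\rangle+g\int_{\T}(h'\dv U-h\dv U')
\]
on $\V\subset\HH$. Constant test functions in \eqref{weak} only express the conservation of $\int y^\alpha u$. The form is bounded on $\V$. Since $\int S(\nabla u):\nabla u=\int\mu|\nabla u|^2+(\mu+\lambda)|\dv u|^2$, \eqref{poincare} gives $\mathfrak a(q,q)\gtrsim\|u\|_{H^1}^2$. Thus $\mathfrak a(q,q)+\|q\|_\HH^2\gtrsim\|q\|_\V^2$.

For such forms, J.-L. Lions' theorem \cite[Chapter 3]{LM} gives, for data in $\HH$ and sources in $L^2_t\V'$, a unique solution in $L^2_t\V$ on bounded time intervals. It is continuous in $\HH$ and satisfies the energy identity. Consequently,
\begin{equation}\label{energy}
\frac d{dt}\|q\|_\HH^2+c\|u\|_{H^1}^2\le2g|f|_0|h|_0+C\|(G,K)\|_{0,0}^2 .
\end{equation}

Suppose first that $\F=0$ and $\langle h_0\rangle=0$, so that $\langle h\rangle\equiv0$ and $q$ solves \eqref{lin0}. Test functions independent of $y$ give $\dt U+\frac g{\alpha+1}\nabla h=\dv S(\nabla\ov u)$. Hence $J:=-\int_{\T}U\cdot\nabla\Delta^{-1}h$ satisfies $|J|\lesssim\|q\|_\HH^2$ and
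\[
\frac{dJ}{dt}=-\frac g{\alpha+1}|h|_0^2+\int_{\T}S(\nabla\ov u):\nabla^2\Delta^{-1}h+\int_{\T}U\cdot\nabla\Delta^{-1}\dv U\le-c|h|_0^2+C\|u\|_{H^1}^2 .
\]
Adding a small multiple of this to \eqref{energy} proves $\omega_*>0$. For general $q_0\in\HH$, the mean of $h$ decouples and equals $e^{-\delta t}\langle h_0\rangle$. So $\|e^{-t\mathcal A}\|_{\HH\to\HH}\lesssim e^{-\omega't}$ for some $\omega'>\omega$.

For general $\F$, let $\tilde q$ solve the system with $\dt$ replaced by $\dt+\omega+1$, with the same data and sources. Its energy inequality gives \eqref{basic} for $\tilde q$. Moreover,
\[
q(t)-\tilde q(t)=(\omega+1)\int_0^te^{-(t-t')\mathcal A}\tilde q(t')\,dt' .
\]
By Young's convolution inequality, $[\|q\|_\HH]_2$ is bounded by the right-hand side of \eqref{basic}. Multiplying \eqref{energy} by $e^{2\omega t}$ and integrating completes the proof.
\end{proof}

\subsection{The weighted estimate at the vacuum boundary}

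When $\beta=0$, the next lemma is just the energy estimate. The dyadic summation used for $\beta>0$ is in the spirit of Stein's argument for power weights \cite{St}. For weighted estimates of related degenerate equations, see \cite{DP}.

\begin{lemma}\label{lm:weighted}
Let $u\in L^2(0,T;H^1(\Omega))$ solve
\[
y^\alpha\dt u+u=F+\dv\bigl(S(\nabla u)+G\bigr)+\dy(\kappa\dy u+K),\qquad u(0)=u_0 .
\]
Then
\[
\int_0^T\D_0(u)^2\,dt\lesssim\|u_0\|_{\alpha-\beta,0}^2+\int_0^T\|(F,G,K)\|_{-\beta,0}^2\,dt .
\]
\end{lemma}

\begin{proof}
Extending the sources by zero, we may assume $T=\infty$. The associated form is coercive on $H^1(\Omega)$. This gives existence, uniqueness, and the case $\beta=0$.

Let $0<\beta<1$ and $I_j=(2^{-j-1},2^{-j})$ for $j\ge0$. Let $u^j$ be the solution obtained when $u_0,F,G,K$ are multiplied by $\mathbf 1_{I_j}(y)$. Put
\begin{gather*}
a_j^2:=\int_{I_j}\Bigl(y^\alpha|u_0|_0^2+\int_0^\infty|(F,G,K)|_0^2\,dt\Bigr)dy,\\
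m_j(y):=\int_0^\infty\bigl(|u^j(y)|_1^2+|\dy u^j(y)|_0^2\bigr)\,dt,
\end{gather*}
and define $m(y)$ in the same way from $u$. By the case $\beta=0$, we have $\int_0^1m_j\,dy\lesssim a_j^2$, and $u=\sum_ju^j$ in $L^2(0,\infty;H^1)$.

We claim that $m_j$ is nondecreasing on $(0,2^{-j-1})$. Extend $u^j$ by zero to $t<0$. Its data and sources vanish for $y<2^{-j-1}$, so it solves the homogeneous equation there for all $t\in\mathbb R$. Take the Fourier transform in $(t,x)$, with dual variables $(\tau,k)$. Let $\varphi(y)$ be the component of the transform parallel or perpendicular to $k$ (either Cartesian component if $k=0$). For almost every $\tau$,
\[
\kappa\varphi''=(1+c|k|^2+i\tau y^\alpha)\varphi\quad\text{on }(0,2^{-j-1}),\qquad\varphi'(0)=0,
\]
with $c=\nu$ or $c=\mu$. Let $p=\varphi^*\varphi'$, where $*$ denotes complex conjugation. Then $p(0)=0$ and
\[
\kappa p'=\kappa|\varphi'|^2+(1+c|k|^2+i\tau y^\alpha)|\varphi|^2 .
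\]
Hence $\operatorname{Re}p\ge0$ and $\tau\operatorname{Im}p\ge0$. It follows that
\[
(|\varphi|^2)'=2\operatorname{Re}p\ge0,\qquad \kappa(|\varphi'|^2)'=2(1+c|k|^2)\operatorname{Re}p+2\tau y^\alpha\operatorname{Im}p\ge0 .
\]
Plancherel's theorem proves the claim.

The claim yields $\int_{I_l}m_j\,dy\lesssim\min\{1,2^{j-l}\}a_j^2$ for all $l,j\ge0$. By the triangle inequality,
\[
2^{l\beta/2}\Bigl(\int_{I_l}m\,dy\Bigr)^{1/2}\lesssim\sum_{j\ge0}c_{l-j}\,2^{j\beta/2}a_j,\qquad c_n:=2^{n\beta/2}\min\{1,2^{-n/2}\}.
\]
Since $0<\beta<1$, the sequence $(c_n)$ is summable over $\mathbb Z$. Taking $\ell^2$ norms in $l$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:velocity}
In the setting of Proposition \ref{prop:energy}, for $\sigma\ge0$,
\begin{equation}\label{u-est}
\|u\|_{X^\sigma}\lesssim|h_0|_\sigma+\|u_0\|_{\alpha-\beta,\sigma}+\bigl[|f|_\sigma+\|(G,K)\|_{-\beta,\sigma}\bigr]_2 .
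\end{equation}
\end{proposition}

\begin{proof}
Since $\Lambda^\sigma$ commutes with the system, we may assume $\sigma=0$. Apply Lemma \ref{lm:weighted} to $e^{\omega t}u$, whose sources are
\[
e^{\omega t}(1+\omega y^\alpha)u,\qquad e^{\omega t}(G-gy^\alpha h\mathbb I_2),\qquad e^{\omega t}K .
\]
By \eqref{sup} and $\beta<1$, we have $\|u\|_{-\beta,0}+\|y^\alpha h\|_{-\beta,0}\lesssim\|q\|_\V$. Now use \eqref{basic}.
\end{proof}

\subsection{The estimate of the height}\label{sec:height}

Define
\[
\theta:=\nu^{-1}\Delta^{-1}\dv\ov{y^{2\alpha}u},\qquad R:=\alpha\nu^{-1}\Delta^{-1}\dv\ov{y^{\alpha-1}(\kappa\dy u+K)} .
\]
By the Cauchy--Schwarz inequality and \eqref{avg},
\begin{equation}\label{thetaR}
|\theta|_{\sigma+1}\lesssim\E_\sigma(u),\qquad|\theta|_{\sigma+2}\lesssim\D_\sigma(u),\qquad|R|_{\sigma+1}\lesssim\D_\sigma(u)+\|K\|_{-\beta,\sigma}.
\end{equation}

\begin{proposition}\label{prop:height}
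Let $q\in X^0$ solve \eqref{L}, with $b\in L^2(0,T;H^s)$ and $[\N_0(\F)]_2<\infty$. Then the corrected height $\zeta:=h+\theta$ satisfies
\begin{equation}\label{zeta}
\dt\zeta+b\cdot\nabla\zeta+\delta\zeta=\Gamma-R+\delta\theta+b\cdot\nabla\theta .
\end{equation}
Moreover, $\omega_*\le\delta$.
\end{proposition}

\begin{proof}
Test the second equation of \eqref{L} with $(y+\epsilon)^\alpha\psi(x)$, where $\psi$ is smooth, and let $\epsilon\to0$. Dominated convergence applies, because $y^{\alpha-1}(\kappa\dy u+K)$ is integrable by the proof of \eqref{avg}. We obtain
\[
\dt\ov{y^{2\alpha}u}+\frac g{2\alpha+1}\nabla h=\dv S(\nabla U)+\dv\ov{y^\alpha G}-\alpha\ov{y^{\alpha-1}(\kappa\dy u+K)} .
\]
Apply $\nu^{-1}\Delta^{-1}\dv$ and use $\dv\dv S(\nabla U)=\nu\Delta\dv U$. This gives
\[
\dt\theta+\delta(h-\langle h\rangle)=\dv U+\Gamma-f-R .
\]
Adding the first equation of \eqref{L} yields \eqref{zeta}.

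Next, take $b=0$, $\F=0$, $u_0=0$, and $h_0=\cos(2\pi nx_1)$ with $n\ge1$. The solution contains only the frequencies $(\pm2\pi n,0)$. By \eqref{u-est} with $\omega=\sigma=0$, $\|u\|_{X^0}$ is bounded independently of $n$. So \eqref{thetaR} gives
\[
\sup_t|\theta|_0+\|R\|_{L^2(0,\infty;L^2)}\lesssim1/n .
\]
Then \eqref{zeta} implies $\sup_t|h(t)-e^{-\delta t}h_0|_0\lesssim1/n$. If \eqref{omega*} holds, letting $n\to\infty$ gives $e^{-\delta t}\le Ce^{-\omega t}$ for all $t$. Thus $\omega\le\delta$.
\end{proof}

From now on, $\omega\in(0,\omega_*)$ is fixed. In particular, $\omega<\delta$.

\begin{proposition}\label{prop:linear}
There are $\varepsilon_1>0$ and $C_0\ge1$, independent of $T\in(0,\infty]$, with the following property. Let $\sigma\in\{0,r\}$, $\|b\|_{L^2(0,T;H^s)}\le\varepsilon_1$, and $q_0\in\HH$. Whenever the right-hand side below is finite, \eqref{L} has a unique solution $q\in X^\sigma$. It is continuous in time for the norm $\E_\sigma$, and
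\begin{equation}\label{linear}
\|q\|_{X^\sigma}\le C_0\bigl(\I_\sigma(q_0)+[\N_\sigma(\F)]_2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $q\in X^\sigma$ be a solution, and put $Y=\I_\sigma(q_0)+[\N_\sigma(\F)]_2$. By \eqref{prod}, $[|b\cdot\nabla h|_\sigma]_2\lesssim\varepsilon_1\|q\|_{X^\sigma}$. Moving this term into $f$ and using \eqref{u-est}, we find
\[
\|u\|_{X^\sigma}\lesssim Y+\varepsilon_1\|q\|_{X^\sigma}.
\]
Apply \eqref{transport} to \eqref{zeta} with $m=\sigma+1$. Convolution with $e^{-(\delta-\omega)t}\mathbf 1_{t>0}$ maps both $L^1$ and $L^2$ into $L^2\cap L^\infty$. Together with \eqref{thetaR}, this gives
\begin{align*}
\bigl[|\zeta|_{\sigma+1}\bigr]_\infty+\bigl[|\zeta|_{\sigma+1}\bigr]_2
&\lesssim|\zeta(0)|_{\sigma+1}+\bigl[|\Gamma-R+\delta\theta|_{\sigma+1}\bigr]_2+\bigl[|b|_s(|\zeta|_{\sigma+1}+|\theta|_{\sigma+2})\bigr]_1\\
&\lesssim Y+\|u\|_{X^\sigma}+\varepsilon_1\|q\|_{X^\sigma}.
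\end{align*}
Since $h=\zeta-\theta$, we conclude that $\|q\|_{X^\sigma}\lesssim Y+\varepsilon_1\|q\|_{X^\sigma}$. For small $\varepsilon_1$, this proves \eqref{linear} and uniqueness. The continuity of $u$, and hence of $\theta$, follows from Proposition \ref{prop:energy} applied to $\Lambda^\sigma q$. That of $\zeta$ follows from Lemma \ref{lm:transport}.

For existence, apply $P_n$ to the data and the sources, and replace $b\cdot\nabla h$ by $P_n(b\cdot\nabla P_nh)$. The $L^2(\T)$ norm of this term is at most $Cn|b(t)|_s|h|_0$. Hence Proposition \ref{prop:energy} and Picard iteration on successive short intervals give a solution $q_n=P_nq_n$. By \eqref{u-est}, it lies in $X^\sigma$ on bounded time intervals.

This solution satisfies \eqref{zeta} with $P_n$ applied to every term. The first assertion of Lemma \ref{lm:transport} shows that \eqref{transport} remains valid for the projected equation. Thus \eqref{linear} holds for $q_n$, uniformly in $n$ and in the interval. As the system is linear, a weak-$*$ limit of a subsequence is the required solution.
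\end{proof}

\subsection{The nonlinear terms}\label{sec:nonlinear}

\begin{proposition}\label{prop:nonlinear}
There is $\varepsilon_2>0$ with the following property. Let $\sigma\in\{0,r\}$, and put
\[
\E:=\E_r(q^1)+\E_r(q^2),\qquad\D:=\D_r(q^1)+\D_r(q^2),\qquad q':=q^1-q^2 .
\]
If $\E\le\varepsilon_2$, then
\begin{align}
\N_\sigma\bigl(\F(q^1)-\F(q^2)\bigr)&\lesssim\E\,\D_\sigma(q')+\D\,\E_\sigma(q'),\label{NL}\\
|b(q^1)-b(q^2)|_{\sigma+1}&\lesssim\D_\sigma(q')+\D\,\E_\sigma(q').\label{NLb}
\end{align}
In particular, $\N_r(\F(q))\lesssim\E_r(q)\D_r(q)$ and $|b(q)|_s\lesssim\D_r(q)$ when $\E_r(q)\le\varepsilon_2$.
\end{proposition}

\begin{proof}
Since $b=\alpha Z^{-\alpha-1}\ov{y^{\alpha-1}u}$, estimate \eqref{NLb} follows from \eqref{prod}, \eqref{comp}, and \eqref{avg}.

We next compute $\Gamma$. Summing over repeated indices, we have
\[
\dv\dv S(B)=2\mu\partial_i\partial_jB_{ij}+\lambda\Delta\tr B=\nu\Delta\tr B+2\mu\dv N,\qquad N_j:=\partial_iB_{ij}-\partial_jB_{ii}.
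\]
By \eqref{B}, $B_{ij}=a\partial_jU_i-b_i\partial_jh$. The second-order terms $a\,\partial_j\dv U$ and $b_i\partial_i\partial_jh$ therefore cancel in $N_j$, leaving
\begin{equation}\label{null}
N_j=\partial_ia\,\partial_jU_i-\partial_ja\,\dv U+\partial_jb_i\,\partial_ih-\partial_jh\,\dv b .
\end{equation}
When \eqref{sources} is inserted in \eqref{Gamma}, $\tr B$ cancels as well, up to its mean. We are left with
\begin{equation}\label{Gamma-NL}
\Gamma=\langle f\rangle+\frac{2\mu}\nu\Delta^{-1}\dv N-\frac1\nu\Delta^{-1}\dv\dv\Bigl(\ov{y^{2\alpha}u\otimes v}+\frac{g\,\pi_{\alpha+2}(h)}{2\alpha+1}\mathbb I_2\Bigr).
\end{equation}
Thus $N$ only has to be estimated in $H^\sigma$. The terms of \eqref{sources} and \eqref{Gamma-NL} are of three kinds.

{\par\noindent\bf Viscous terms.} Each entry of $E$ and of $K+\Phi v$ is a finite sum of products $\chi(y)A\psi$. Here $\chi$ is a polynomial, and $\psi$ is a component of $(u,\nabla u,\dy u)$. The factor $A$ is an analytic function of $h$ times a monomial in $\nabla h$, and it vanishes when $h\equiv0$. By \eqref{prod} and \eqref{comp},
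\[
|A^1|_r\lesssim\E,\qquad|A^1-A^2|_\sigma\lesssim|h^1-h^2|_{\sigma+1}\le\E_\sigma(q').
\]
Hence
\[
\|A^1\psi^1-A^2\psi^2\|_{-\beta,\sigma}\lesssim|A^1|_r\|\psi^1-\psi^2\|_{-\beta,\sigma}+|A^1-A^2|_\sigma\|\psi^2\|_{-\beta,r},
\]
which is bounded as in \eqref{NL}. By \eqref{B} and \eqref{null}, the entries of $B$ and $N$ are sums of averages $\ov{y^{\alpha-1}\chi A\psi}$. So \eqref{avg} gives the same bound for their differences in $H^\sigma$.

{\par\noindent\bf Pressure and mass terms.} Since $\pi_p'(0)=0$, \eqref{comp} gives $|\pi_p(h^1)-\pi_p(h^2)|_{\sigma+1}\lesssim\E\,\D_\sigma(q')$.

{\par\noindent\bf Convective terms.} For any vector fields $u$ and $u'$,
\begin{equation}\label{bilinear}
\begin{aligned}
&\|y^\alpha u\otimes u'\|_{-\beta,\sigma}+\|\Phi[u]u'\|_{-\beta,\sigma}+\|\Phi[u']u\|_{-\beta,\sigma}+|\ov{y^{2\alpha}u\otimes u'}|_{\sigma+1}\\
&\qquad\lesssim\E_r(u)\D_\sigma(u')+\D_r(u)\E_\sigma(u').
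\end{aligned}
\end{equation}
Indeed, since $\beta<1$, the first term is at most $C\sup_yy^{\alpha/2}|u|_r|u'|_\sigma$. By \eqref{sup}, this is at most $C(\E_r(u)\D_r(u)\E_\sigma(u')\D_\sigma(u'))^{1/2}$. For the second and third terms, use the first bound in \eqref{Phi-est} and $y^{2\alpha+1-\beta}\le y^\alpha$. For the last, use
\[
|u\otimes u'|_{\sigma+1}\lesssim|u|_{r+1}|u'|_\sigma+|u|_r|u'|_{\sigma+1}
\]
and the Cauchy--Schwarz inequality in $y$.

Each convective term in \eqref{sources} and \eqref{Gamma-NL} is $Z^{-\alpha-1}$ times one of these bilinear expressions, evaluated at $(u,u)$. The factor $Z^{-\alpha-1}$ is a bounded multiplier on $H^\sigma$ and $H^{\sigma+1}$. When the difference falls on $u$, we apply \eqref{bilinear} with $u'=u^1-u^2$. When it falls on $Z^{-\alpha-1}$, we apply \eqref{comp}, and \eqref{bilinear} at level $r$, to get the bound $C\E_\sigma(q')\E\D$.

This proves \eqref{NL}. The last assertion is the case $q^2=0$.
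\end{proof}

\section{Global well-posedness and stability of the equilibrium}\label{sec:global}

\begin{proposition}\label{prop:global}
Let $q_0$ satisfy \eqref{normal}, and let $\eta:=2C_0\I_r(q_0)$ be sufficiently small. Then \eqref{sys} has a global solution with $\|q\|_{X^r}\le\eta$. It is unique on every interval $[0,T]$. Two such solutions satisfy $\|q^1-q^2\|_{X^0}\lesssim\I_0(q_0^1-q_0^2)$.
\end{proposition}

\begin{proof}
Let $\eta_0>0$ be a small constant, and assume $\eta<\eta_0$. For $\|\hat q\|_{X^r}\le\eta_0$, let $\Psi\hat q$ be the solution of \eqref{L} with $b=b(\hat q)$, $\F=\F(\hat q)$, and data $q_0$. By Propositions \ref{prop:linear} and \ref{prop:nonlinear}, it is well defined for small $\eta_0$, and
\begin{equation}\label{selfmap}
\|\Psi\hat q\|_{X^r}\le\tfrac12\eta+C\|\hat q\|_{X^r}^2\le\tfrac12\eta+\tfrac12\|\hat q\|_{X^r}.
\end{equation}

We also need an estimate for differences. Let $\hat q^1,\hat q^2,q^1,q^2$ have $X^r$ norms at most $\eta_0$. Suppose that $q^i$ solves \eqref{L} with $b^i=b(\hat q^i)$, sources $\F(\hat q^i)+\mathcal G^i$, and data $q_0^i\in\HH$. Then $q^1-q^2$ solves \eqref{L} with $b=b^1$ and sources
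\[
\F(\hat q^1)-\F(\hat q^2)+\mathcal G^1-\mathcal G^2-\bigl((b^1-b^2)\cdot\nabla h^2,0,0\bigr).
\]
By \eqref{prod}, the $\N_0$ norm of the last term is at most $C|b^1-b^2|_1|h^2|_s$. Hence \eqref{linear}, \eqref{NL}, and \eqref{NLb} with $\sigma=0$ give
\begin{equation}\label{diff}
\|q^1-q^2\|_{X^0}\le C_0\bigl(\I_0(q_0^1-q_0^2)+[\N_0(\mathcal G^1-\mathcal G^2)]_2\bigr)+C\eta_0\|\hat q^1-\hat q^2\|_{X^0}.
\end{equation}
We fix $\eta_0$ so that also $C\eta_0\le1/2$ here.

{\par\noindent\bf Existence.} Take $T=\infty$. By weak-$*$ lower semicontinuity, the ball $\{\|\hat q\|_{X^r}\le\eta\}$ is complete for the $X^0$ metric. By \eqref{selfmap} and \eqref{diff}, $\Psi$ is a contraction of this ball. Its fixed point $q$ is continuous for $\E_r$ by Proposition \ref{prop:linear}, and has $Z\ge1/2$. It satisfies the momentum equation of \eqref{sys}, together with
\[
\dt Z+Z^{-\alpha}\dv U+\frac\delta{\alpha+1}\mathcal M=0,\qquad\mathcal M(t):=\langle Z^{\alpha+1}\rangle-1 .
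\]
Multiplying by $(\alpha+1)Z^\alpha$ and integrating over $\T$ gives $\mathcal M'+\delta\langle Z^\alpha\rangle\mathcal M=0$. By \eqref{normal}, $\mathcal M\equiv0$. So $q$ solves \eqref{sys}.

{\par\noindent\bf Uniqueness.} Let $\tilde q$ be any solution on $[0,T]$ with data $q_0$, and let $n(t)$ be its $X^r$ norm on $(0,t)$. The function $n$ is continuous, and $n(0+)=\E_r(q_0)<\eta_0$. As long as $n(t)\le\eta_0$, we have $\tilde q=\Psi\tilde q$ on $(0,t)$, so \eqref{selfmap} gives $n(t)\le\eta<\eta_0$. Therefore $n(T)\le\eta$. Now \eqref{diff}, with $\hat q^i=q^i$ and $\mathcal G^i=0$, gives both uniqueness and the estimate for two solutions.
\end{proof}

\section{Regularity up to the vacuum boundary}\label{sec:reg}

\begin{proposition}\label{prop:reg}
For sufficiently small $\eta$, the solution of Proposition \ref{prop:global} satisfies part II of Theorem \ref{thm:main}.
\end{proposition}

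\begin{proof}
{\bf The temporal derivative.} We use a dilation in time, a device familiar from \cite{An}. With $G,K$ as in \eqref{sources}, system \eqref{sys} reads
\begin{equation}\label{sharp}
\dt h=f^\sharp,\qquad y^\alpha\dt u=\dv G^\sharp+\dy K^\sharp,
\end{equation}
where
\[
f^\sharp=-Z^{-\alpha}\dv U,\qquad G^\sharp=S(\nabla u)+G-gy^\alpha h\mathbb I_2,\qquad K^\sharp=\kappa\dy u+K=\mathcal T-\Phi v .
\]
Denote this triple by $\F^\sharp(q)$. Since $r>1$, Proposition \ref{prop:nonlinear} gives
\[
\N_0(\F^\sharp(q))\lesssim|f^\sharp|_r+\|(G^\sharp,K^\sharp)\|_{-\beta,r}\lesssim\D_r(q).
\]
For $\ell>1$, put $q_\ell(t)=q(\ell t)$. Then $\|q_\ell\|_{X^r}\le\eta$, and $q_\ell$ satisfies \eqref{sharp} with the right-hand sides multiplied by $\ell$. Hence it solves \eqref{L} with $b=b(q_\ell)$, sources $\F(q_\ell)+(\ell-1)\F^\sharp(q_\ell)$, and data $q_0$. By \eqref{diff}, $\|q_\ell-q\|_{X^0}\lesssim(\ell-1)\eta$. As $\ell\downarrow1$, the quotient $(q_\ell-q)/(\ell-1)$ converges to $t\dt q$ in distributions. Thus
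\begin{equation}\label{qt}
\|t\,\dt q\|_{X^0}\lesssim\eta .
\end{equation}

{\par\noindent\bf The horizontal derivatives.} Fix $t>0$ outside a null set, so that \eqref{sharp} holds at time $t$ and
\[
D:=\|u\|_{0,2}+\|\dy u\|_{0,1}\le\D_r(q)<\infty .
\]
Test \eqref{sharp} with $\Lambda^2P_nu$, apply \eqref{poincare} to $\Lambda P_nu$, and let $n\to\infty$. This gives
\[
D\lesssim\|\dt u\|_{\alpha,0}+|h|_1+\|(G,K)\|_{0,1}.
\]
The viscous terms of $(G,K)$ satisfy $\|A\psi\|_{0,1}\lesssim|A|_rD\lesssim\eta D$. Also $|\pi_{\alpha+2}(h)|_1\lesssim\eta|h|_1$. By \eqref{sup} and \eqref{Phi-est},
\[
\|y^\alpha u\otimes v\|_{0,1}+\|\Phi v\|_{0,1}\lesssim\Bigl(\sup_y|u|_1+\|u\|_{0,2}\Bigr)\|u\|_{\alpha,r}\lesssim\eta D .
\]
For small $\eta$ we conclude that
\begin{equation}\label{D}
D\lesssim L:=\|\dt u\|_{\alpha,0}+|h|_1 .
\end{equation}
Consequently, $\|v\|_{0,2}+\|\dy v\|_{0,1}+\|G^\sharp\|_{0,1}+\|\mathcal T\|_{0,0}\lesssim L$.

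{\par\noindent\bf The vertical derivatives.} By \eqref{sharp}, $\|\dy K^\sharp\|_{L^2}\lesssim L$. Then \eqref{weak} shows that $K^\sharp$ has zero trace at $y=0,1$. Next, $\dy\Phi=y^\alpha((\alpha+1)\dv U-\dv u)$. Using both parts of \eqref{prod} and the second bound in \eqref{Phi-est}, we get
\[
\|\dy(\Phi v)\|_{L^2}\lesssim\sup_y|u|_1\,\|v\|_{\alpha,r}+\sup_y|\Phi|_{r-1}\|\dy v\|_{0,1}\lesssim\eta D .
\]
Hence $\|\dy\mathcal T\|_{L^2}\lesssim L$. Since $\Phi$ vanishes at $y=0,1$, so does $\mathcal T$. Finally, \eqref{MT} gives
\begin{gather*}
\mathbb A\,\dy v=\mathcal T-(1-y)S(\nabla v)\nabla Z,\\
\mathbb A:=Z^{-1}\Bigl(\kappa\mathbb I_2+(1-y)^2\bigl(\mu|\nabla Z|^2\mathbb I_2+(\mu+\lambda)\nabla Z\otimes\nabla Z\bigr)\Bigr)\ge\kappa Z^{-1}\mathbb I_2 .
\end{gather*}
Both $\mathbb A^{-1}$ and $\dy\mathbb A^{-1}$ are bounded. Solving for $\dy v$ and differentiating in $y$ yields $\|\partial_{yy}v\|_{L^2}\lesssim L$.

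We have shown that $\|v\|_{H^2(\Omega)}\lesssim L$. With \eqref{qt}, this proves \eqref{H2}. The bound on $\|v(t)\|_{H^2}$ extends to every $t>0$, by the continuity of $q$ and weak lower semicontinuity. The pointwise estimate follows from the Sobolev embedding.
\end{proof}

\section{Optimality of the decay rate}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Suppose that \eqref{decay} holds with a rate $\tilde\omega>0$ for all sufficiently small data. We show that $\tilde\omega\le\omega_*$. The spaces $X^\sigma$ keep a fixed rate $\omega<\omega_*$.

Let $q_0\in\HH$ satisfy $\langle h_0\rangle=0$ and $\I_r(q_0)<\infty$, and put $q(t)=e^{-t\mathcal A}q_0$. For small $\epsilon>0$, let $q^\epsilon$ solve \eqref{sys} with the data
\[
Z_0^\epsilon=\bigl(1+(\alpha+1)\epsilon h_0\bigr)^{1/(\alpha+1)},\qquad u_0^\epsilon=\epsilon u_0 .
\]
These satisfy \eqref{normal} and $\I_r(q_0^\epsilon-\epsilon q_0)=O(\epsilon^2)$. By Proposition \ref{prop:global}, $\|q^\epsilon\|_{X^r}=O(\epsilon)$. So, by Proposition \ref{prop:nonlinear}, $\F(q^\epsilon)$ and $b(q^\epsilon)\cdot\nabla h^\epsilon$ are $O(\epsilon^2)$ in the norms on the right of \eqref{basic}. Thus $\epsilon^{-1}q^\epsilon(t)\to q(t)$ in $\HH$. By lower semicontinuity,
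\[
\E_r(q(t))\lesssim e^{-\tilde\omega t}\I_r(q_0).
\]
Now let $q_0\in\V$ with $\langle h_0\rangle=0$. Applying the last estimate to $\Lambda^{-s}q_0$ and using \eqref{sup}, we obtain
\[
|h(t)|_0+\|u(t)\|_{\alpha,-1}\lesssim e^{-\tilde\omega t}\|q_0\|_\V .
\]
Since $\|u\|_{\alpha,0}^2\le\|u\|_{H^1}\|u\|_{\alpha,-1}$, inequality \eqref{energy} implies
\[
\frac d{dt}\|q\|_\HH^2+3\tilde\omega\|q\|_\HH^2\le C\bigl(|h|_0^2+\|u\|_{\alpha,-1}^2\bigr)\le Ce^{-2\tilde\omega t}\|q_0\|_\V^2 .
\]
Therefore $\|q(t)\|_\HH\lesssim e^{-\tilde\omega t}\|q_0\|_\V$.

If $q_0$ is only in $\HH$, then \eqref{energy} shows that $\|q(t)\|_\HH$ is nonincreasing, and that $\|q(t_0)\|_\V\lesssim\|q_0\|_\HH$ for some $t_0\in(0,1)$. Restarting at $t_0$ gives \eqref{omega*} with the rate $\tilde\omega$. Hence $\tilde\omega\le\omega_*$.
\end{proof}

\section{Asymptotic stability of the simplified model}\label{sec:model}

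In our notation, the conservative model of \cite{LTX} is \eqref{sys} with $\dv S(M)+\dy\mathcal T$ replaced by
\[
\dv\bigl(Z(\mu\nabla v+(\mu+\lambda)(\dv v)\mathbb I_2)\bigr)+\mu Z\partial_{yy}v,
\]
and with the boundary condition $\dy v|_{y=0,1}=0$. Here $\mu,\lambda>0$. The model conserves $\int Z^{\alpha+1}$ and $\int y^\alpha Z^{\alpha+1}v$. Set
\begin{align*}
\mathfrak E&:=\|v\|_{\alpha,2}^2+\|\dt v\|_{\alpha,0}^2+\|\dy v\|_{\alpha,1}^2+\|v\|_{H^1}^2+|Z-1|_2^2+|\dt Z|_0^2,\\
\mathfrak D&:=\|(\nabla v,\dy v)\|_{H^1}^2+\|\dt v\|_{\alpha,0}^2+|Z-1|_2^2+|\dt Z|_0^2 .
\end{align*}
We use the following part of \cite[Theorem 1]{LTX}, which holds for every $\gamma>1$. Let $(Z_0,v_0)\in H^2(\T)\times H^2(\Omega)$ satisfy $\dy v_0|_{y=0,1}=0$ and $\int Z_0^{\alpha+1}=1$, and let $\mathfrak E(0)$ be small. Then the model has a unique global strong solution, and
\begin{equation}\label{LTX}
\sup_{t\ge0}\mathfrak E(t)+\int_0^\infty\mathfrak D\,dt\le C\mathfrak E(0).
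\end{equation}

\begin{theorem}[Asymptotic Stability for the Simplified Model]
Let $\gamma>1$. If the data above also satisfy $\int_\Omega y^\alpha Z_0^{\alpha+1}v_0=0$, and $\mathfrak E(0)$ is small enough, then $\mathfrak E(t)\le Ce^{-ct}\mathfrak E(0)$ for some $c,C>0$. That is, \cite[Theorem 2]{LTX} holds without the hypothesis $\gamma>4/3$.
\end{theorem}

\begin{proof}
The momentum remains zero, and $1/2\le Z\le2$. So \eqref{poincare} with $m=y^\alpha Z^{\alpha+1}$ gives $\mathfrak E\lesssim\mathfrak D$. By \eqref{LTX}, the solution at almost every time $t$ is again an admissible small datum. Uniqueness and \eqref{LTX} then give
\[
\sup_{t'\ge t}\mathfrak E(t')+J(t)\le C\mathfrak E(t)=-CJ'(t),\qquad J(t):=\int_t^\infty\mathfrak E\,dt' .
\]
Hence $J(t)\lesssim e^{-t/C}\mathfrak E(0)$. The same inequality yields $\mathfrak E(t+1)\le C\int_t^{t+1}\mathfrak E\,dt'\le CJ(t)$. Times in $[0,1]$ are covered by \eqref{LTX}.
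\end{proof}

\end{document}
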